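\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thms}{Theorem}
\renewcommand{\thethms}{\Alph{thms}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\db}{\bar\partial_b}
\newcommand{\dbs}{\bar\partial_b^*}
\newcommand{\ds}{\bar\partial_S}
\newcommand{\dss}{\bar\partial_S^*}
\newcommand{\boxb}{\square_b}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cS}{\mathscr S}
\newcommand{\cSo}{\mathring{\mathscr S}}
\newcommand{\cX}{\mathscr X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\U}{\mathbb U}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
\large A Short Proof of the Isomorphism Theorem\\
for the $\db$-Neumann Problem on the Heisenberg Ball
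\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Hladky's theorem that the Kohn Laplacian on the unit ball of the Heisenberg group $\mathbb H^{2n+1}$, with the $\db$-Neumann boundary conditions, is an isomorphism between weighted Folland-Stein spaces. The proof combines a Hardy inequality with the classical estimate for the Dirichlet problem in the plane. It also covers the case $n=3$, which the original argument left open.
\end{abstract}

\tableofcontents

\section{Introduction}

The $\db$-Neumann problem was first studied by Kuranishi \cite{Ku}, using weights that are singular along a characteristic curve. Shaw \cite{Sh} proved $L^2$ existence on a class of domains that includes the unit ball of the Heisenberg group. Diaz \cite{Di} obtained regularity for a related problem when the boundary has no characteristic points. Sharp estimates are due to Hladky. In \cite{H1} he treated domains foliated by copies of one compact CR manifold, and in \cite{H2} he deduced the following theorem for $n\ge4$.

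\begin{thms}\label{A}
Let $\Omega$ be the unit ball in $\mathbb H^{2n+1}$, $n\ge3$, and let $d$ be the smoothed homogeneous distance to the two characteristic points of $\partial\Omega$. For $1\le q\le n-2$ and $k\ge0$, the Kohn Laplacian on $(0,q)$-forms is an isomorphism
\[ \boxb\colon d^2\cdot\tilde\cS^{k,2}_d(\Omega)\longrightarrow \cS^k_d(\Omega). \]
\end{thms}

The space on the left is defined in Section \ref{S:main}. Its definition in \cite{H2} has to be read with certain conventions, without which the statement fails; they are set out in Remark \ref{R:conv}. The later paper \cite{H3} concerns noncharacteristic domains, and we know of no proof of Theorem \ref{A} besides the original one.

That proof passes to a singular contact form, imports the local regularity theory of \cite{H1}, treats the difference between two Laplacians as a perturbation, and patches estimates over a family of tubes. We need none of these steps. We keep a single Laplacian and begin by using as a weight the distance $r=|z|$ to the axis through the characteristic points. The variables then separate exactly, and we obtain the following.

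\begin{thms}\label{B}
For the same $n$, $q$ and $k$, the operator $\boxb\colon r^2\cdot\tilde\cS^{k,2}_r\to\cS^k_r$ is an isomorphism.
\end{thms}

The proof has two steps. First, a Hardy inequality with constant greater than $1/4$ gives $\|r^{-2}u\|\le3\|\boxb u\|$. Second, every quantity to be estimated either solves a Dirichlet problem in a half-disc or can be read off from the equation. One rescaling makes the Dirichlet estimates uniform in the spherical frequency. Theorem \ref{A} follows because $r$ and $d$ are comparable near the boundary, while interior estimates apply elsewhere.

Several ideas are borrowed. The separation of variables along spheres and the interior rescaling of Section \ref{S:line} are Hladky's, and Lemma \ref{L:hardy} is a variant of a computation in \cite[\S4]{H2}. The passage from a Hardy to a Rellich inequality uses Agmon's weighted identity \cite{Ag}; compare \cite{DH,Ro}. Turning a $\bar\partial$-Neumann condition into a Dirichlet condition for $\bar\partial u$ is a classical device in one variable, and so is the rescaling of elliptic problems with a parameter \cite{AV}. No result of \cite{H1,H2,H3} is used. We quote only Folland's spectrum of the sphere, the standard subelliptic estimates in the absence of a boundary, and elliptic regularity in the plane.

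\section{The Heisenberg Group}

Fix $n\ge3$ and $1\le q\le n-2$. The constants in $\lesssim$ and $\approx$ depend only on $n$, the number of derivatives, and the auxiliary functions chosen in this section. Let $\psi$ be a smooth function with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$.

On $\mathbb H^{2n+1}=\mathbb R_t\times\mathbb C^n_z$ put $L_j=\partial_{z_j}+i\bar z_j\partial_t$, and
\[ r=|z|,\qquad s=r^2,\qquad w=t+is,\qquad \zeta=z/r. \]
Then $\Omega=\{|w|<1\}$, and the characteristic points $(\pm1,0)$ lie on the axis $\cZ=\{z=0\}$. We use the standard contact form, for which the $L_j$ are orthonormal and parallel. Thus a $(0,p)$-form $u=\sum u_Jd\bar z^J$ has $|u|^2=\sum|u_J|^2$, and vector fields act on its coefficients. The tensor $\nabla_H^ju$ lists the derivatives of $u$ along all words of length $j$ in the $L_i$ and $\bar L_i$.

The operator $\db=\sum d\bar z_j\wedge\bar L_j$ is given its maximal domain in $L^2(\Omega)$. Its formal adjoint is $\vartheta$ and its Hilbert space adjoint is $\dbs$. With its natural domain, $\boxb=\db\dbs+\dbs\db$ is self-adjoint. We write $\square=\db\vartheta+\vartheta\db$ for the formal operator.

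\begin{defn}
For a positive weight $\phi$, the space $\cS^k_\phi$ is defined by the norm
\[ \|u\|^2_{\cS^k_\phi}=\sum_{j\le k}\|\phi^j\nabla_H^ju\|^2. \]
The space $\cSo^k_\phi$ is its intersection with the closure of $C_0^\infty$ in $\cS^1_\phi$. The underlying open set is $\Omega$ when $\phi=d$, and $\Omega\setminus\cZ$ when $\phi=r$.
\end{defn}

Let $\U$ be the upper half-plane, $D=\{w\in\U:|w|<1\}$, and $\partial D$ the open semicircle. The coordinates $(w,\zeta)$ identify $\Omega\setminus\cZ$ with $D\times\Sp$, where $\Sp=\Sp^{2n-1}$. We normalise the measure on $\Sp$ so that the volume element is $s^{n-1}dt\,ds\,d\zeta$. Put $W=s(\partial_s+i\partial_t)$ and let $\partial_\theta$ generate the rotations $\zeta\mapsto e^{i\theta}\zeta$. Then
\begin{equation}\label{E:frame}
Y:=\sum z_jL_j=W-\tfrac i2\partial_\theta,\qquad rL_j=X_j+\bar\zeta_jY,
\end{equation}
where $X_j=r(\partial_{z_j}-\bar\zeta_j\sum_k\zeta_k\partial_{z_k})$ is a vector field on $\Sp$. The $X_j$ and $\bar X_j$ span the horizontal distribution of $\Sp$. The part of $\nabla_H$ tangent to the spheres is $\nabla_\top=r^{-1}(X_j,\bar X_j)_j$.

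A form is \emph{tangential} if its contraction with $\bar Y$ is zero. The form $\omega=\sum\zeta_jd\bar z_j=r^{-1}\db s$ has length one. Off the axis, every form splits orthogonally as
\[ u=u^\top+\omega\wedge u^\perp,\qquad u^\top,\ u^\perp\text{ tangential}. \]

The function $d$ is smooth and positive on $\overline\Omega\setminus\{(\pm1,0)\}$ and equals $|w\mp1|^{1/2}$ near $(\pm1,0)$. Let $\delta$ be the hyperbolic distance from $w$ to $\partial D$, so that $\sinh\delta=(1-|w|^2)/2s$, and set $\delta=\infty$ on the axis. Fix two smooth functions $\varrho$ and $\chi$ of $\delta$. The first is positive in $\Omega$, equals $\delta$ for small $\delta$, and equals $1$ for $\delta\ge1$. The second equals $1$ for $\delta\le2$ and $0$ for $\delta\ge3$.

\begin{lemma}\label{L:weights}
\begin{enumerate}
\item[(a)] $|\nabla_H^jd|\lesssim d^{1-j}$ for all $j$.
\item[(b)] $r\lesssim d$ on $\Omega$, $r\approx d$ on $\{\delta\le4\}$, and $1-|w|^2\approx d^2$ on $\{\delta\ge1\}$.
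\item[(c)] The derivatives of $\varrho$ and $\chi$ along any word in $W,\bar W$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from homogeneity. For (b), note that $d^2\approx|1-w^2|=2s\cosh\delta$ and $1-|w|^2=|1-w^2|\tanh\delta$. For (c), the operators $s\partial_s$ and $s\partial_t$ preserve the linear span of $\sinh\delta$, $s$ and $t$, and these functions are bounded on $\{\delta\le4\}$.
\end{proof}

\section{Spherical Harmonics}

The $(0,p)$-forms on $\Sp$ are the tangential forms $\sigma=\sum\sigma_J(\zeta)d\bar z^J$. Their tangential Cauchy-Riemann operator is $\ds\sigma=(\sum d\bar z_j\wedge\bar X_j\sigma)^\top$, with Laplacian $\square_S$. We say that $\sigma$ has \emph{weight} $\lambda$ if pulling back by $e^{i\theta}$ multiplies it by $e^{i\lambda\theta}$. Equivalently, $\partial_\theta\sigma_J=i(\lambda+p)\sigma_J$.

\begin{thm}[Folland \cite{Fo}]\label{T:folland}
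The square-integrable $(0,p)$-forms on $\Sp$ are the orthogonal sum of finite-dimensional spaces $E^p=E^p(\Gamma,\lambda)$ of smooth forms of weight $\lambda$ on which $\square_S=\Gamma$. The operators $\ds$ and $\dss$ preserve $(\Gamma,\lambda)$. If $p\le n-2$ and $E^p\ne0$, then either
\[ \Gamma=(m+j)(l+n-1-j),\qquad\lambda=l-m-j \]
for integers $l\ge0$, $m\ge1$ and $j\ge0$ with $j\in\{p-1,p\}$, or else $p=0$, $\Gamma=0$ and $\lambda\ge0$.
\end{thm}

This is contained in Theorems 2, 4 and 6 of \cite{Fo}; see also \cite[\S4]{CCMS}. The eigenvalues there are twice ours because $|d\bar z_j|^2=2$.

A $(0,p)$-form $u$ on $\Omega$ lies in the \emph{block} $(\Gamma,\lambda)$ if $a=u^\top$ and $b=u^\perp$ are functions of $w$ with values in $E^p$ and $E^{p-1}$ respectively. We then write $u=(a,b)$. To each block that occurs in degree $q$ we attach the number $\mu>0$ given by
\[ \mu^2=\Gamma\ \text{ if }\Gamma>0,\qquad \mu^2=n-1+\lambda\ \text{ if }\Gamma=0. \]
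In the second case $q=1$ and $a=0$. Theorem \ref{T:folland} gives
\begin{equation}\label{E:mu}
\mu^2\ge n-1\ge2,\qquad|\lambda|\le\mu^2,
\end{equation}
and on a block $\ds$ and $\dss$ have norm at most $\sqrt\Gamma\le\mu$.

On each block define the scalar operators
\[ A=\bar W+\tfrac12(q-\lambda),\qquad B=-W-n+1+\tfrac12(q-\lambda). \]
They commute with $\ds$ and $\dss$, and they are formal adjoints for the measure $s^{n-2}dt\,ds$. From $[W,\bar W]=\bar W-W$ we get
\begin{equation}\label{E:AB}
(A-1)(B-1)=BA+n-q+\lambda.
\end{equation}

\begin{lemma}\label{L:formulas}
On $(0,q+j)$-forms in a block,
\begin{equation}\label{E:first}
\begin{split}
r\db(a,b)&=\big(\ds a,\ (A+\tfrac j2)a-\ds b\big),\\
r\vartheta(a,b)&=\big(\dss a+(B-1+\tfrac j2)b,\ -\dss b\big).
\end{split}
\end{equation}
On $(0,q)$-forms, the equation $s\square(a,b)=(F,G)$ reads
\begin{equation}\label{E:system}
\begin{split}
(BA+\Gamma)a&=F+\ds b,\\
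(BA+\Gamma+n-q+\lambda)b&=G+\dss a.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\iota$ be contraction with $\bar Y$. Then $\iota\db+\db\iota=\bar Y+p$ on $(0,p)$-forms. Together with \eqref{E:frame} and $\db\omega=0$, this shows that for any tangential $a$ and $b$
\begin{equation}\label{E:general}
r\db(a+\omega\wedge b)=\ds a+\omega\wedge\big((\bar Y+p)a-\ds b\big).
\end{equation}
On a block $\bar Y+p=\bar W+\frac12(p-\lambda)$, which gives the first formula. The second is its adjoint: the adjoint of $A$ for $s^{n-1}dt\,ds$ is $B-1$, and
\[ Ar^{-1}=r^{-1}(A-\tfrac12),\qquad Br^{-1}=r^{-1}(B+\tfrac12). \]
The same rules give, in degree $q$,
\begin{equation}\label{E:halves}
\begin{split}
s\vartheta\db(a,b)&=\big(\dss\ds a+B(Aa-\ds b),\ -\dss(Aa-\ds b)\big),\\
s\db\vartheta(a,b)&=\big(\ds\dss a+(B-1)\ds b,\ (A-1)(\dss a+(B-1)b)+\ds\dss b\big).
\end{split}
\end{equation}
Add these and use \eqref{E:AB}.
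\end{proof}

We say that a function $g$ on $D$ \emph{vanishes on $\partial D$} if its extension by zero $\tilde g$ lies in $H^1_{\rm loc}(\U)$. Since $A$ and $B$ are elliptic, it suffices that $\tilde g$ and one of $A\tilde g$, $B\tilde g$ lie in $L^2_{\rm loc}(\U)$. If such a $g$ is zero for small $s$, then $g\in H^1_0(D)$.

\begin{lemma}\label{L:domain}
\begin{enumerate}
\item[(a)] If $u\in L^2$, and $\db u$ computed off the axis is in $L^2$, then $u\in\Dom\db$. The operators $\db$, $\dbs$ and $\boxb$ are the orthogonal sums of their restrictions to the blocks.
\item[(b)] If $(a,b)\in\Dom\dbs$, then $b$ vanishes on $\partial D$.
\item[(c)] If $u=(a,b)$, $b$ vanishes on $\partial D$, and $r^{-1}u,\ \vartheta u\in L^2$, then $u\in\Dom\dbs$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the first claim, multiply test forms by $\psi(r/\eps)$, whose gradient has $L^2$ norm $O(\eps^{n-1})$. By \eqref{E:general}, the projections onto the blocks commute with $\db$ off the axis. They therefore commute with the closed operator $\db$, and so with its adjoint.

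(b) Pair $(a,b)$ with $\db(\alpha,0)$, where $\alpha$ is the restriction to $D$ of a function in $C_0^\infty(\U)$. By \eqref{E:first} this gives $B\tilde b\in L^2_{\rm loc}(\U)$.

(c) Suppose first that $u$ is zero for small $s$. Approximate $a$ in $L^2$ and $b$ in $H^1$ by functions in $C_0^\infty(D)$. By \eqref{E:first} the approximations converge in the graph norm of $\vartheta$, so $u\in\Dom\dbs$. In general $\psi(r/\eps)u\to u$ in that norm, because $r^{-1}u\in L^2$.
\end{proof}

\section{Global Estimates}

Write $Q(u)=\|\db u\|^2+\|\dbs u\|^2$ and $\|u\|_*=\|r^{-1}u\|$. The inner product $\langle\cdot,\cdot\rangle_*$ is the one for which $A$ and $B$ are formal adjoints.

\begin{lemma}[Hardy inequality]\label{L:hardy}
If the $(0,q)$-form $u=(a,b)$ lies in $\Dom\db\cap\Dom\dbs$ and is zero for small $s$, then
\[ Q(u)\ge(\mu^2-\mu)\|u\|_*^2+\|Aa\|_*^2. \]
\end{lemma}

\begin{proof}
We have $b\in H^1_0(D)$ and $Aa\in L^2$, so $\langle Aa,\ds b\rangle_*=\langle\dss a,Bb\rangle_*$. Expanding the squares in \eqref{E:first} therefore gives
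\[ Q(u)=\Gamma\|u\|_*^2+\|Aa\|_*^2+\|(B-1)b\|_*^2-2\re\langle a,\ds b\rangle_*. \]
If $\Gamma>0$, the last term has modulus at most $\mu\|u\|_*^2$. If $\Gamma=0$, then $a=0$ and $q=1$, and \eqref{E:AB} gives $\|(B-1)b\|_*^2=\|Ab\|_*^2+\mu^2\|b\|_*^2$.
\end{proof}

\begin{lemma}[Rellich inequality]\label{L:rellich}
If the $(0,q)$-form $u=(a,b)$ lies in $\Dom\boxb$ and $f=\boxb u$, then
\[ \mu^2\|s^{-1}u\|\le6\|f\|,\qquad\mu\|s^{-1}Aa\|\lesssim\|f\|. \]
\end{lemma}

\begin{proof}
Multiplication by a real Lipschitz function $\phi$ preserves the domains of $\db$ and $\dbs$, and Leibniz's rule gives
\[ Q(\phi u)=\re(f,\phi^2u)+\big\||\db\phi|\,u\big\|^2. \]
Take $\phi=(\phi_\eps-\eta)_+$, where $\phi_\eps=\min(r/\eps^2,1/r)$ and $\eps,\eta>0$. Then $\phi$ is zero near the axis, $\phi^2\le\phi_\eps/r$, and $|\db\phi|=\frac12|\phi'(r)|\le\phi_\eps/2r$. Lemma \ref{L:hardy} yields
\begin{equation}\label{E:agmon}
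(\mu^2-\mu)\|\phi u\|_*^2+\|A(\phi a)\|_*^2\le\|f\|\,\|\phi_\eps u\|_*+\tfrac14\|\phi_\eps u\|_*^2.
\end{equation}
The right side is finite because $\phi_\eps/r\le\eps^{-2}$. Also $\mu^2-\mu-\frac14\ge\mu^2/6$, because $\mu\ge\sqrt2$. Letting $\eta\to0$ gives $\mu^2\|\phi_\eps u\|_*\le6\|f\|$, and letting $\eps\to0$ gives the first estimate.

Now \eqref{E:agmon} shows that $\mu\|A(\phi a)\|_*\lesssim\|f\|$. Since $|A(\phi a)-\phi Aa|\le|a|/2r$, it follows that $\mu\|\phi Aa\|_*\lesssim\|f\|$. Let $\eta\to0$ and $\eps\to0$ again.
\end{proof}

\begin{cor}\label{C:exist}
Every $(0,q)$-form $u\in\Dom\boxb$ satisfies $\|s^{-1}u\|\le3\|\boxb u\|$. Hence $\boxb\colon\Dom\boxb\to L^2$ has a bounded inverse $N$.
\end{cor}

\begin{proof}
Sum over the blocks. Since $s\le1$, the self-adjoint operator $\boxb$ is bounded below, and so it is invertible.
\end{proof}

\section{Estimates at the Boundary}

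We work in a fixed block, and no constant will depend on the block. For a function $g$ on $D$ with values in $E^q$ or $E^{q-1}$, set
\[ [g]_k^2=\sum_{j\le k}\mu^{2(k-j)}\sum_{|Z|=j}\|s^{-1}Zg\|^2, \]
where $Z$ runs over the words of length $j$ in $A$ and $B$. Clearly $\mu[g]_k$, $[Ag]_k$ and $[Bg]_k$ are at most $[g]_{k+1}$. By Lemma \ref{L:weights}(c), multiplication by $\varrho$ or by $\bar W\varrho$ is bounded in each of these norms. In the estimates below, the left side is asserted to be finite whenever the right side is.

\begin{lemma}\label{L:dirichlet}
Let $P=BA+c$ or $P=AB+c$, where $c$ is a constant with $|c|\le3\mu^2$. Suppose that $g$ vanishes on $\partial D$, and let $k\ge0$.
\begin{enumerate}
\item[(a)] If $Pg=h$, then $[g]_{k+2}\lesssim[h]_k+\mu^{k+2}[g]_0$.
\item[(b)] If $Pg=Ah$ or $Pg=Bh$, then $[g]_{k+1}\lesssim[h]_k+\mu^{k+1}[g]_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
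Since $P$ is scalar, we may work with one component of $g$ in an orthonormal basis. Fix $w_0=t_0+is_0\in D$ and write $w=w_0+s_0(x+iy)/\mu$. Let $V$ and $V'$ be the discs of radii $\frac12$ and $\frac14$ about $x+iy=0$. Divide $g$ and $h$ by the unimodular factor $e^{i\lambda x/2\mu}$. With $\kappa=1+y/\mu$, the operators $\mu^{-1}A$ and $\mu^{-1}B$ become
\[ \kappa(\partial_y-i\partial_x)+\frac{\lambda y}{2\mu^2}+\frac q{2\mu},\qquad
-\kappa(\partial_y+i\partial_x)+\frac{\lambda y}{2\mu^2}+\frac{q+2-2n}{2\mu}. \]
On $V$ we have $\frac12<\kappa<\frac32$, and by \eqref{E:mu} all the coefficients are uniformly bounded together with their derivatives. Hence the words of length at most $k$ in these two operators define the ordinary $H^k$ norm, up to uniform constants. Moreover, $\mu^{-2}P$ equals $-\kappa^2(\partial_x^2+\partial_y^2)$ plus uniformly bounded terms of lower order.

In the new coordinates $\partial D$ is a circular arc of radius $\mu/s_0\ge1$. The local estimate for the Dirichlet problem \cite[\S6.3]{Ev} therefore holds with uniform constants:
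\[ \|g\|_{H^{m+2}(V'\cap D)}\lesssim\|\mu^{-2}Pg\|_{H^m(V\cap D)}+\|g\|_{L^2(V\cap D)},\qquad m\ge-1. \]
The case $m=-1$ is Caccioppoli's inequality. Take $m=k$ for (a) and $m=k-1$ for (b), and multiply by $\mu^{m+2}$. Since $s\approx s_0$ on $V$, this gives the stated estimates with the left side integrated over $V'\cap D$ and the right side over $V\cap D$.

Both $V$ and $V'$ are comparable to hyperbolic discs of radius $1/\mu$. So we may choose the centres $w_0$ such that the $V'$ cover $D$ and the $V$ have bounded overlap. Now square and sum.
\end{proof}

\begin{thm}\label{T:block}
Let the $(0,q)$-form $u=(a,b)$ lie in $\Dom\boxb$. Put $(F,G)=s\boxb u$ and $M_k=[F]_k+[G]_k$. Then $b$ and $Aa$ vanish on $\partial D$, and for all $k\ge0$
\begin{equation}\label{E:block}
\mu^2[a]_k+[Aa]_{k+1}+[b]_{k+2}+\mu[\varrho a]_{k+1}+[\varrho^2a]_{k+2}\lesssim M_k.
\end{equation}
\end{thm}

\begin{proof}
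Put $v=Aa$. By Lemma \ref{L:domain}(b), applied to $u$ and to $\db u$, both $b$ and $v-\ds b$ vanish on $\partial D$. Hence so does $v$. Lemma \ref{L:rellich} gives
\[ \mu^{k+2}\big([a]_0+[b]_0\big)+\mu^{k+1}[v]_0\lesssim\mu^kM_0\le M_k, \]
which controls the last term in each application of Lemma \ref{L:dirichlet} below.

We argue by induction on $k$. We know that $\mu[b]_k\lesssim M_k$: for $k=0$ this was just shown, and for $k\ge1$ it follows from $[b]_{k+1}\lesssim M_{k-1}$. Thus $h=F+\ds b$ satisfies $[h]_k\lesssim M_k$. The first equation of \eqref{E:system} is
\[ Bv+\Gamma a=h. \]
Applying $A$ gives $(AB+\Gamma)v=Ah$, so $[v]_{k+1}\lesssim M_k$ by Lemma \ref{L:dirichlet}(b). Next, $\Gamma a=h-Bv$, and either $\Gamma=\mu^2$ or $a=0$. So $\mu^2[a]_k\lesssim M_k$. The second equation of \eqref{E:system} and Lemma \ref{L:dirichlet}(a) now give $[b]_{k+2}\lesssim M_k$.

It remains to estimate $\varrho a$ and $\varrho^2a$. We have
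\[ A(\varrho a)=\varrho v+(\bar W\varrho)a,\qquad A(\varrho^2a)=\varrho^2v+2(\bar W\varrho)\varrho a. \]
These identities persist for the extensions by zero. To see this, multiply by $\psi(\delta/\eps)$ and note that $\varrho\,\bar W\psi(\delta/\eps)$ is uniformly bounded and supported in $\{\delta\le2\eps\}$. Hence $\varrho a$ and $\varrho^2a$ vanish on $\partial D$. Lemma \ref{L:dirichlet}(b) with $P=BA$ gives
\begin{align*}
\mu[\varrho a]_{k+1}&\lesssim\mu[v]_k+\mu[a]_k+\mu^{k+2}[a]_0\lesssim M_k,\\
[\varrho^2a]_{k+2}&\lesssim[v]_{k+1}+[\varrho a]_{k+1}+\mu^{k+2}[a]_0\lesssim M_k.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L:converse}
Let $u=(a,b)$ be a $(0,q)$-form such that $b$ and $Aa$ vanish on $\partial D$ and $K=\mu^2[a]_k+[Aa]_{k+1}+[b]_{k+2}$ is finite. Then $u\in\Dom\boxb$ and $M_k\lesssim K$.
\end{lemma}

\begin{proof}
By \eqref{E:first} and \eqref{E:halves}, the forms $r^{-1}u$, $r^{-1}\db u$, $\vartheta u$, $\vartheta\db u$ and $\db\vartheta u$ are in $L^2$. Apply Lemma \ref{L:domain}(a) to $u$ and $\vartheta u$, and Lemma \ref{L:domain}(c) to $u$ and $\db u$. The estimate is immediate from \eqref{E:system}.
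\end{proof}

\section{Estimates along the Characteristic Line}\label{S:line}

\begin{lemma}\label{L:interior}
If $u$ is a $(0,q)$-form in $L^2(\Omega)$ and $\square u=f$, then
\[ \|d^{-2}u\|_{\cS^{k+2}_d(\{\delta>1\})}\lesssim\|f\|_{\cS^k_d}+\|d^{-2}u\|. \]
\end{lemma}

\begin{proof}
The operator $\square$ acts on each coefficient as the Folland-Stein operator $\mathcal L_{n-2q}$, and $|n-2q|<n$. Their interior regularity theorem \cite[\S9]{FS}, after translation and dilation, states that
\[ \sum_{j\le k+2}R^{j-2}\|\nabla_H^ju\|_{L^2(\mathbb B')}\lesssim\sum_{j\le k}R^j\|\nabla_H^jf\|_{L^2(\mathbb B)}+R^{-2}\|u\|_{L^2(\mathbb B)}. \]
Here $\mathbb B\subset\Omega$ is any Carnot-Carath\'eodory ball of radius $R$, and $\mathbb B'$ is the concentric ball of radius $R/2$.

Take a centre $x$ with $\delta(x)>1$, and $R=c\,d(x)$. We have $|\nabla_Hd|\lesssim1$, $|\nabla_H|w|^2|\lesssim d$ and $1-|w(x)|^2\approx d(x)^2$. So for a small fixed $c$ the ball $\mathbb B$ lies in $\Omega$, and $d\approx R$ on it. Cover $\{\delta>1\}$ by such balls $\mathbb B'$ so that the $\mathbb B$ have bounded overlap. Then square and sum.
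\end{proof}

\section{The Isomorphism Theorem}\label{S:main}

\begin{defn}\label{D:space}
The space $\cX^k_d=d^2\cdot\tilde\cS^{k,2}_d(\Omega)$ consists of the $(0,q)$-forms $u$ such that
\begin{enumerate}
\item[(a)] $d^{-2}T_1T_2u\in\cS^k_d$ for all $T_1,T_2\in\{1,\ \varrho d\nabla_H,\ \chi d\nabla_\top\}$,
\item[(b)] $d^{-2}\chi u^\perp\in\cSo^{k+2}_d$,
\item[(c)] $d^{-2}\chi(q+\bar Y)u^\top\in\cSo^{k+1}_d$.
\end{enumerate}
Its squared norm is the sum of the squared norms of these quantities. The space $\cX^k_r=r^2\cdot\tilde\cS^{k,2}_r$ is defined in the same way on $\Omega\setminus\cZ$, with $r$ in place of $d$ and $1$ in place of $\chi$.
\end{defn}

\begin{rem}\label{R:conv}
This is the space of \cite[\S7]{H2}, with three conventions made explicit.

First, the splitting of forms and derivatives is imposed only away from the axis, where it is smooth. Near the axis the norm is that of $d^{-2}u$ in $\cS^{k+2}_d$, as it is in the proof in \cite{H2}. Without $\chi$, a form in $C_0^\infty(\Omega)$ that equals $d\bar z_1\wedge\dots\wedge d\bar z_q$ near a point of the axis would violate (c) for large $k$.

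Second, the transverse part is measured as the $(0,q)$-form $\omega\wedge u^\perp$. This is why we use the unit form $\omega$ rather than $\omega/r$.

Third, the factor $d^{-2}$ stands outside the derivatives. Its position is immaterial in (a) and (b). In (c) it matters, because the second Neumann condition is the vanishing of $(q+\bar Y)u^\top$, and multiplication by $d^{-2}$ does not preserve this. For example, let $u=(s^{(\lambda-q)/2}\sigma,0)$ with $0\ne\sigma\in E^q$ and $\lambda$ large; compare \cite{H4}. Then $u\in\Dom\boxb$ and $\boxb u=\Gamma u/s\in\cS^k_d$, but $(q+\bar Y)(d^{-2}u)$ does not vanish on the boundary. To write $\cX^k_d$ literally as a weight times an unweighted space, one should replace the factor $d^2$ by the CR function $1-w^2$, which has comparable modulus.
\end{rem}

\begin{proof}[Proof of Theorem \ref{B}]
We use the terminology and results of Appendix \ref{S:app}. By \eqref{E:frame}, in condition (a) for $\cX^k_r$ we may take $T_1,T_2\in\{1,\varrho Y,\varrho\bar Y,X_j,\bar X_j\}$. Move the factors $\varrho$ to the right by Leibniz's rule. Then $T_1T_2u$ is a sum of multipliers times terms $X_IZ(\varrho^ju)$, where $|I|+j\le2$ and $Z$ is a word of length at most $j$ in $Y,\bar Y$. Also $(q+\bar Y)u^\top$ has block components $Aa$. Lemma \ref{L:compare} therefore gives
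\[ \sum_{\rm blocks}K^2\lesssim\|u\|^2_{\cX^k_r}\lesssim\sum_{\rm blocks}\big(K+\mu[\varrho a]_{k+1}+[\varrho^2a]_{k+2}\big)^2, \]
with $K$ as in Lemma \ref{L:converse}. It also shows that the boundary conditions in (b) and (c) say exactly that every $b$ and every $Aa$ vanishes on $\partial D$. Finally, it gives $\|\boxb u\|^2_{\cS^k_r}\approx\sum M_k^2$ for $u\in\Dom\boxb$.

By Theorem \ref{T:block}, $N$ maps $\cS^k_r$ boundedly into $\cX^k_r$. By Lemma \ref{L:converse} and Lemma \ref{L:domain}(a), $\cX^k_r\subset\Dom\boxb$ and $\boxb$ maps $\cX^k_r$ boundedly into $\cS^k_r$. These two maps are inverse to each other by Corollary \ref{C:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
All our norms are integrals, so they can be restricted to subsets. Leibniz's rule and Lemma \ref{L:weights} give three facts.
\begin{enumerate}
\item[(i)] On $\{\delta<2\}$ the norms of $\cX^k_d$ and $\cX^k_r$ are equivalent.
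\item[(ii)] On $\{\delta>1\}$, where $\varrho=1$, the norm of $u$ in $\cX^k_d$ is equivalent to that of $d^{-2}u$ in $\cS^{k+2}_d$. On $\{1<\delta<4\}$ the same is true of the norm of $\cX^k_r$.
\item[(iii)] If $g$ is supported in $\{\delta\le3\}$, then $d^{-2}g\in\cSo^1_d$ if and only if $s^{-1}g\in\cSo^1_r$, since approximating sequences can be cut off to $\{\delta<4\}$. So in both spaces the boundary conditions say that every $b$ and every $Aa$ vanishes on $\partial D$.
\end{enumerate}

Let $f\in\cS^k_d$ and $u=Nf$. Since $r\lesssim d$, we have $\|f\|_{\cS^k_r}\lesssim\|f\|_{\cS^k_d}$. Theorem \ref{B}, with (i) and (iii), gives the boundary conditions and bounds the $\cX^k_d$ norm of $u$ on $\{\delta<2\}$. Corollary \ref{C:exist} gives $\|d^{-2}u\|\lesssim\|f\|$, so Lemma \ref{L:interior} and (ii) bound the norm on $\{\delta>1\}$. Thus $N\colon\cS^k_d\to\cX^k_d$ is bounded.

Conversely, let $u\in\cX^k_d$. By (i)--(iii), $\chi u\in\cX^k_r$. Hence $\chi u\in\Dom\boxb$, and $\boxb(\chi u)$ lies in $\cS^k_r$. Being supported in $\{\delta\le3\}$, it also lies in $\cS^k_d$. By (ii), the remainder $u'=(1-\chi)u$ satisfies $d^{-2}u'\in\cS^{k+2}_d$, so $\square u'\in\cS^k_d$. Each of these inclusions comes with a bound by $\|u\|_{\cX^k_d}$.

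The forms $\psi(d/\eps)u'$ have compact support in $\Omega$ and two horizontal derivatives in $L^2$. Mollifying on the group shows that they lie in $\Dom\boxb$. They converge to $u'$ in the graph norm, because $d^{-2}u'$ and $d^{-1}\nabla_Hu'$ are in $L^2$. Therefore $\cX^k_d\subset\Dom\boxb$, and $\boxb\colon\cX^k_d\to\cS^k_d$ is bounded with inverse $N$.
\end{proof}

\appendix
\section{Comparison of Norms}\label{S:app}

Let $X_I$ denote a word of length $|I|$ in the $X_j$ and $\bar X_j$. The Folland-Stein norm on the sphere is $\|\sigma\|^2_{S^k}=\sum_{|I|\le k}\|X_I\sigma\|^2$.

\begin{lemma}\label{L:sphere}
If $\sigma$ is a form on $\Sp$ of degree $p\in\{q-1,q\}$, with components $\sigma_{\Gamma,\lambda}\in E^p(\Gamma,\lambda)$, then $\|\sigma\|^2_{S^k}\approx\sum\mu^{2k}\|\sigma_{\Gamma,\lambda}\|^2$.
\end{lemma}

\begin{proof}
Let $\Lambda=1+\square_S$ if $p\ge1$, and $\Lambda=1+\square_S+\overline\square_S$ if $p=0$; the latter is one plus the sub-Laplacian. The classical estimates on a closed strictly pseudoconvex manifold \cite{FK,FS,RS} state that $(\Lambda\sigma,\sigma)\approx\|\sigma\|^2_{S^1}$ and that $\Lambda\colon S^{k+2}\to S^k$ is an isomorphism for every $k\ge0$. By induction, $\|\sigma\|_{S^k}\approx\|\Lambda^{k/2}\sigma\|$.

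If $p\ge1$, the eigenvalue of $\Lambda$ on $E^p$ is $1+\mu^2$. If $p=0$, it is
\[ 1+m(l+n-1)+l(m+n-1)=1+2\Gamma+(n-1)\lambda, \]
where $m=0$ when $\Gamma=0$. This is at least $1+\Gamma$, and by \eqref{E:mu} it is comparable to $\mu^2$.
\end{proof}

A \emph{multiplier} is a function on $D\times\Sp$ whose derivatives along all words in $Y,\bar Y,X_j,\bar X_j$, including the empty word, are bounded. Examples are $\varrho$, its derivatives along such words, and the smooth functions of $\zeta$.

\begin{lemma}\label{L:compare}
Let $u$ be a tangential form of degree $q-1$ or $q$ on $\Omega\setminus\cZ$, with block components $g$. For all $i,k\ge0$,
\[ \sum_{|I|\le i}\|s^{-1}X_Iu\|^2_{\cS^k_r}\approx\sum_{\rm blocks}\mu^{2i}[g]_k^2. \]
The same holds for any $(0,q)$-form, with $[a]_k^2+[b]_k^2$ in place of $[g]_k^2$. If $s^{-1}u\in\cS^1_r$, then $s^{-1}u\in\cSo^1_r$ if and only if every $g$ vanishes on $\partial D$.
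\end{lemma}

\begin{proof}
By \eqref{E:frame}, the fields $rL_j$ and the fields $Y,X_j$ are combinations of each other with multipliers as coefficients. Also $Yr=\bar Yr=r/2$ and $X_jr=0$. Hence $\|s^{-1}u\|^2_{\cS^k_r}$ is comparable to the sum of $\|s^{-1}Zu\|^2$ over all words $Z$ of length at most $k$ in $Y,\bar Y,X_j,\bar X_j$.

Since $[\partial_\theta,X_j]=-iX_j$, the commutators $[Y,X_j]$ and $[\bar Y,X_j]$ are constant multiples of $X_j$. So we may move all the $X_j$ and $\bar X_j$ to the left. The left side of the lemma is then comparable to the sum of $\|s^{-1}X_IZu\|^2$, where $Z$ is a word of length $j\le k$ in $Y,\bar Y$ and $|I|\le k+i-j$. On a block, $\bar Y-A$ and $Y+B$ are constants that depend only on $n$, $q$ and the degree. Apply Lemma \ref{L:sphere} on each sphere and integrate over $D$. The statement for general $(0,q)$-forms follows because the coefficients of the splitting are smooth functions of $\zeta$.

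For the last claim, forms in $C_0^\infty(D\times\Sp)$ have block components in $C_0^\infty(D)$, and limits of these in $[\,\cdot\,]_1$ vanish on $\partial D$. Conversely, truncate $u$ to finitely many blocks and multiply by $\psi(r/\eps)$. Both operations converge in the norm $\|s^{-1}\cdot\|_{\cS^1_r}$. The resulting components are zero for small $s$ and lie in $H^1_0(D)$, so they are limits of functions in $C_0^\infty(D)$.
\end{proof}

\end{document}
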